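# Pixed cycles of all lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han proved that fixed points and descents are equidistributed with pixed points and inverse descents. We extend their theorem from fixed points to the whole cycle structure. The pixed factorization is continued to a unique factorization $\pi=p_1p_2p_3\cdots$, in which $p_k$ plays the part of the $k$-cycles. The resulting equidistribution records the set of points lying in cycles of each length and the number of excedances of each cycle. We also construct an explicit Désarménien–Wachs bijection, which solves a problem posed by Foata and Han.

## 1. Introduction

We write a permutation $\sigma\in\mathfrak S_n$ of $[n]=\{1,\dots,n\}$ as the word $\sigma(1)\cdots\sigma(n)$ and put
$$\mathrm{FIX}\,\sigma=\{i:\sigma(i)=i\},\quad \mathrm{DES}\,\sigma=\{i:\sigma(i)>\sigma(i+1)\},\quad \mathrm{IDES}\,\sigma=\mathrm{DES}\,\sigma^{-1}.$$
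Thus $i\in\mathrm{IDES}\,\sigma$ when $i+1$ precedes $i$ in the word. Replacing the fixed points by $0$ gives a word whose descent set is $\mathrm{DEZ}\,\sigma$. The sums of the elements of DES, IDES and DEZ are maj, imaj and maz. The numbers of fixed points, inversions and excedances ($\sigma(i)>i$) are fix, inv and exc.

The *reduction* $\mathrm{red}\,w$ of a word with distinct letters is the permutation whose letters are in the same relative order. Deleting the fixed points of $\sigma$ and reducing gives a derangement $\mathrm{Der}\,\sigma$.

A *hook* is a word with distinct letters $y_1>y_2<y_3<\dots<y_\ell$, where $\ell\ge2$. By Gessel [Ge91], each word with distinct letters is uniquely a product $\pi=p\,\tau_1\cdots\tau_q$ of an increasing word and hooks. The letters of $p$ are the *pixed points*. They form the set $\mathrm{PIX}\,\pi$, of size $\mathrm{pix}\,\pi$, and $\pi$ is a *desarrangement* if there are none. Put $\mathrm{Desar}\,\pi=\mathrm{red}(\tau_1\cdots\tau_q)$, $\mathrm{lec}\,\pi=\sum_t\mathrm{inv}\,\tau_t$, and
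$$\mathrm{maf}\,\sigma=\sum_{i\in\mathrm{FIX}\,\sigma}i-\binom{\mathrm{fix}\,\sigma+1}2+\mathrm{maj}\,\mathrm{Der}\,\sigma,$$
$$\mathrm{mag}\,\pi=\sum_{i\in\mathrm{PIX}\,\pi}i-\binom{\mathrm{pix}\,\pi+1}2+\mathrm{imaj}\,\mathrm{Desar}\,\pi.$$

**Theorem 1.1** (Foata, Han [FH08b, Theorem 1.2]). *The pairs on each of the following lines have the same distribution on $\mathfrak S_n$:*

1. (fix, maj), (fix, maf), (fix, maz), (pix, mag), (pix, inv), (pix, imaj);
2. (FIX, maf), (PIX, mag), (PIX, inv);
3. (fix, DEZ), (fix, DES), (pix, IDES);
4. (FIX, DEZ), (PIX, IDES).

The same authors later showed that (fix, exc, DES) and (pix, lec, IDES) are equidistributed [FH08c, Theorem 1.3]. Versions for some pattern classes were recently obtained in [DX26] and [HSZ26]. The only cycles recorded in these results are those of length one. Our first aim is to record all of them.

The proof of Theorem 1.1 uses a bijection of Désarménien and Wachs [DW93] that comes from inclusion-exclusion. At the end of [FH08b, §2], Foata and Han ask for explicit bijections to replace it. Our second aim is to supply them.

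1.1. *The decomposition by cycle lengths.* Let $\mathrm{FIX}_k\,\sigma$ be the union of the $k$-cycles of $\sigma$. Let $\mathrm{ctype}\,\sigma$ be the multiset of the pairs (length, number of excedances), one for each cycle. For $r\ge0$, let $\ell_r(i)$ be the minimum of $r+1$ and the length of the cycle through $i$. Define
$$\mathrm{DEZ}_r\,\sigma=\{i:(\ell_r(i),\sigma(i))>(\ell_r(i+1),\sigma(i+1))\},$$
where pairs are compared lexicographically. Then $\mathrm{DEZ}_0=\mathrm{DES}$ and $\mathrm{DEZ}_1=\mathrm{DEZ}$.

1.2. *The complete pixed factorization.* Let $w=u_1\cdots u_m$ have distinct letters, each $u_a$ being of length $k$. In Section 3 we define by a short algorithm what it means for $w$ to be *$k$-sorted*. This property depends only on $\mathrm{red}\,w$, always holds when $m\le1$, and passes from $u_1\cdots u_m$ to $u_2\cdots u_m$. The $1$-sorted words are the increasing ones. Of the six permutations of order 4 made of two hooks, the $2$-sorted ones are $2143$, $3142$ and $4321$.

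A permutation $\pi$ is now cut in stages $k=1,2,\dots$. When stage $k$ begins we have
$$\pi=p_1\cdots p_{k-1}\,v_1\cdots v_t,$$
where the *pieces* $v_i$ have length at least $k$. The pieces of stage 1 are the letters. Call a product of consecutive pieces *good* if these pieces all have length $k$ and the product is $k$-sorted.

> *Stage $k$.* Detach the shortest right factor $v_s\cdots v_t$ that is not good, and make it a single piece for stage $k+1$. Repeat on $v_1\cdots v_{s-1}$ as long as possible. The remaining good word, possibly empty, is $p_k$.

The new pieces have length greater than $k$, so the process ends with $\pi=p_1p_2\cdots p_n$. We call this the *complete pixed factorization*. Its first stage is the hook factorization.

The pieces of length $k$ that make up $p_k$ are the *pixed $k$-cycles* of $\pi$. Let $\mathrm{PIX}_k\,\pi$ be the set of letters of $p_k$, so that $\mathrm{PIX}_1=\mathrm{PIX}$. Let $\mathrm{ptype}\,\pi$ be the multiset of the pairs (length, lec), one for each pixed cycle.

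*Example.* Stage 1 cuts the following permutation as shown:
$$\pi=3\ 9\mid5\ 1\mid8\ 2\mid11\ 4\ 7\mid10\ 6.$$
Stage 2 joins the last two hooks and leaves $5\,1\,8\,2$, which reduces to $3142$. Hence $p_1=3\ 9$, $p_2=5\ 1\ 8\ 2$, $p_5=11\ 4\ 7\ 10\ 6$, and $\mathrm{ptype}\,\pi=\{(1,0),(1,0),(2,1),(2,1),(5,3)\}$.

Here are our two results.

**Theorem 1.2.** *For all $n,r\ge0$ the statistics*
$$(\mathrm{FIX}_1,\dots,\mathrm{FIX}_r,\ \mathrm{DEZ}_r,\ \mathrm{ctype})\quad\text{and}\quad(\mathrm{PIX}_1,\dots,\mathrm{PIX}_r,\ \mathrm{IDES},\ \mathrm{ptype})$$
*are equidistributed on $\mathfrak S_n$.*

The cases $r=0$ and $r=1$ refine lines 3 and 4 of Theorem 1.1 and the theorem of [FH08c]. In fact every pair of Theorem 1.1 can be refined by the types, except the two that contain inv, and that exception is unavoidable (§4.4).

For the second result, recall that [FH08a, Theorem 1.4] gives an explicit bijection $\Phi$ of $\mathfrak S_n$ with
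$$(\mathrm{fix},\mathrm{DEZ},\mathrm{Der})\,\sigma=(\mathrm{fix},\mathrm{DES},\mathrm{Der})\,\Phi(\sigma).\tag{1.1}$$
Let $D_n$ and $K_n$ be the sets of derangements and of desarrangements in $\mathfrak S_n$.

**Theorem 1.3.** *The map $\Delta:K_n\to D_n$ of Section 2 is a bijection, computable in both directions in $O(n^2)$ steps, and*
$$(\mathrm{DES},\mathrm{exc})\,\Delta(\pi)=(\mathrm{IDES},\mathrm{lec})\,\pi.$$
*It yields explicit bijections $f,g$ of $\mathfrak S_n$ such that $\Phi=g\circ f$ and*
$$(\mathrm{PIX},\mathrm{IDES},\mathrm{lec},\mathrm{mag})\,f(\sigma)=(\mathrm{FIX},\mathrm{DEZ},\mathrm{exc},\mathrm{maf})\,\sigma,$$
$$(\mathrm{fix},\mathrm{DES},\mathrm{exc})\,g(\pi)=(\mathrm{pix},\mathrm{IDES},\mathrm{lec})\,\pi.$$

These maps have all the properties requested in [FH08b]. They do not match ptype with ctype. Our proof of Theorem 1.2 ends with a comparison of generating functions, and we have no explicit bijection for it.

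## 2. The bijections $\Delta$, $f$ and $g$

2.1. *Gluing and toggling.* Let $C=(C_1,\dots,C_q)$ be a sequence of disjoint sets, possibly empty, with union $[n]$. Given sets $J_1,\dots,J_q$, define $\Gamma_C(J_1,\dots,J_q)\subset[n-1]$ as follows. If $i\in C_k$ and $i+1\in C_l$, then $i$ belongs to it when $k>l$, or when $k=l$ and the rank of $i$ in $C_k$ lies in $J_k$. Ranks are counted from the smallest element.

If each $w_k$ is an arrangement of $C_k$, then
$$\mathrm{IDES}(w_1\cdots w_q)=\Gamma_C(\mathrm{IDES}\,\mathrm{red}\,w_1,\dots,\mathrm{IDES}\,\mathrm{red}\,w_q).\tag{2.1}$$
Similarly, given $\sigma$, let $C_k=\{i:\ell_r(i)=k\}$ for $1\le k\le r+1$, and let $\sigma_k$ be the reduction of the subword $(\sigma(i))_{i\in C_k}$. Then
$$\mathrm{DEZ}_r\,\sigma=\Gamma_C(\mathrm{DES}\,\sigma_1,\dots,\mathrm{DES}\,\sigma_{r+1}).\tag{2.2}$$
Both identities follow directly from the definitions.

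A *filling* of a set of $n$ cells is a bijection $T$ from that set onto $[n]$. Reading the entries along a total order $\prec$ of the cells gives a permutation $T_\prec$. To *toggle* two cells is to exchange their entries if these differ by 1, and to do nothing otherwise. Toggles are related to the Bender–Knuth involutions (see [St09]). Exchanges of consecutive values were also used by Elizalde [El11] to preserve descent sets.

**Lemma 2.1.** *Toggling two cells $c,d$ is an involution $T\mapsto T'$. It preserves the relative order of the entries of every pair of cells other than $\{c,d\}$. If $c,d$ are adjacent in $\prec$, and $\prec'$ is obtained by transposing them, then $\mathrm{IDES}\,T'_{\prec'}=\mathrm{IDES}\,T_\prec$.*

*Proof.* The first two assertions are clear. If the two entries differ by 1, the two reading words are equal. Otherwise they differ by the transposition of two adjacent letters that are not consecutive integers, which does not affect IDES. ∎

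2.2. *Schemes.* A *scheme* of order $n$ is a sequence $S=(L_1,H_1;\dots;L_q,H_q)$ of nonempty sets that partition $[n]$, with $\max L_t<\min H_t$ for all $t$. The elements of the $L_t$ are *low* and those of the $H_t$ are *high*. Schemes, and the strands of §2.4, are essentially the sequences of prime cycles and of unimodal cycles of Kim and Zeng [KZ01]; see also the families of Ocneanu [Oc13]. We link them to derangements in a different way, which keeps track of descents.

Writing each set in increasing order, form the permutations
$$R(S)=H_1L_1H_2L_2\cdots H_qL_q,\qquad R'(S)=H_1\cdots H_q\,L_1\cdots L_q.$$

Let $\pi=\tau_1\cdots\tau_q\in K_n$. Take for $L_t$ the letters of $\tau_t$ smaller than its first letter, and for $H_t$ its other letters. This is a bijection $\pi\mapsto S$ from $K_n$ onto the schemes, and $S$ has $\mathrm{lec}\,\pi$ low elements. In both $\tau_t$ and $H_tL_t$, a letter $i+1$ precedes $i$ exactly when $i=\max L_t$ and $i+1=\min H_t$. Hence $\mathrm{IDES}\,\pi=\mathrm{IDES}\,R(S)$.

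Fix the sizes of all the $L_t$ and $H_t$. View $S$ as a filling in which the cell $(t,i)$ holds the $i$-th smallest element of $L_t\cup H_t$. The schemes with these sizes are exactly the fillings that increase with $i$ for each $t$. We pass from the reading order $R$ to the reading order $R'$ as follows. For $t=2,\dots,q$, move the cells of $H_t$, from first to last, leftwards across all the cells of $L_{t-1},\dots,L_1$. At each adjacent transposition, toggle the two cells.

The list of toggles depends only on the sizes. Each toggle involves two different values of $t$, so it maps schemes to schemes. Their product $\Psi$ is therefore a bijection, and Lemma 2.1 gives the next statement.

**Proposition 2.2.** *The map $\pi\mapsto\Psi(S)$ is a bijection from $K_n$ onto the schemes of order $n$. The scheme $\Psi(S)$ has $\mathrm{lec}\,\pi$ low elements, and $\mathrm{IDES}\,R'(\Psi(S))=\mathrm{IDES}\,\pi$.*

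2.3. *Histories.* A *history* of order $n$ declares each $i\in[n]$ to be an *opening*, a *rise*, a *fall* or a *closing*, and gives it an integer label $\rho_i$. If $h_i$ is the number of openings minus the number of closings in $[i]$, we require
$$h_n=0,\qquad1\le\rho_i\le\max(h_{i-1},h_i)\quad(1\le i\le n).$$
Openings and rises are *low*; falls and closings are *high*. We say that $i<n$ is a *descent* of the history in the following three cases:

- (D1) $i$ is low and $i+1$ is high;
- (D2) $i$ and $i+1$ are both low or both high, and $\rho_{i+1}<\rho_i$;
- (D3) $i$ is low, $i+1$ is an opening, and $\rho_{i+1}=\rho_i$.

We use a variant of the Foata–Zeilberger coding [FZ90]. For $\sigma\in D_n$, an index $i$ is an opening if it is smaller than both $\sigma(i)$ and $\sigma^{-1}(i)$, and a closing if it is larger than both. It is a rise if $\sigma^{-1}(i)<i<\sigma(i)$, and a fall if $\sigma^{-1}(i)>i>\sigma(i)$. The two sets
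$$U_i=\{\sigma(j):j\le i<\sigma(j)\},\qquad V_i=\{\sigma(j):\sigma(j)\le i<j\}$$
have $h_i$ elements each. Let $\rho_i$ be the rank of $\sigma(i)$ in $U_i$ if $i$ is low, and in $V_{i-1}$ if $i$ is high.

**Proposition 2.3.** *This coding is a bijection from $D_n$ onto the histories of order $n$. It preserves the descent set, and the excedances are the low indices.*

*Proof.* We get $V_i$ from $V_{i-1}$ by removing $\sigma(i)$ if $i$ is high, and adding $i$ if $i$ is an opening or a fall. We get $U_{i-1}$ from $U_i$ by removing $\sigma(i)$ if $i$ is low, and adding $i$ if $i$ is a closing or a rise. Starting from $V_0=U_n=\emptyset$, these rules recover $\sigma$ from its history.

Applied to an arbitrary history, the rules map the high indices bijectively onto the openings and falls, with $\sigma(i)<i$. They map the low indices bijectively onto the closings and rises, with $\sigma(i)>i$. So they produce a derangement having that history.

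If $i$ is low and $i+1$ is high, then $\sigma(i)\ge i+1>\sigma(i+1)$. If $i$ is high and $i+1$ is low, then $\sigma(i)<\sigma(i+1)$.

If both are high, then $V_i$ has exactly $\rho_i-1$ elements smaller than $\sigma(i)$. So $\sigma(i+1)<\sigma(i)$ if and only if $\rho_{i+1}<\rho_i$.

If both are low, let $e$ be the number of elements of $U_i$ smaller than $\sigma(i+1)$. Then $\sigma(i+1)<\sigma(i)$ if and only if $e<\rho_i$. When $i+1$ is an opening, $\rho_{i+1}=e+1$. When it is a rise, the element $i+1$ of $U_i$ is absent from $U_{i+1}$, so $\rho_{i+1}=e$. All cases agree with (D1)–(D3). ∎

2.4. *Strands.* Cut a scheme $S$ between $H_t$ and $L_{t+1}$ whenever $\max H_t>\min L_{t+1}$. The unions $Z_1,\dots,Z_s$ of the resulting segments are the *strands* of $S$. They satisfy
$$\min Z_a\text{ is low},\qquad\max Z_a\text{ is high},\qquad\max Z_a>\min Z_{a+1}\quad(a<s).\tag{2.3}$$
Conversely, consider an ordered partition of $[n]$ whose elements are marked low or high and which satisfies (2.3). It comes from exactly one scheme, obtained by listing each $Z_a$ increasingly and splitting it into maximal low runs and high runs.

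Declare the minima of the strands to be openings and their maxima to be closings. The other low elements are rises and the other high elements are falls. A strand $Z$ *covers* $i$ if $\min Z\le i\le\max Z$; there are $\max(h_{i-1},h_i)$ such strands. Let $\rho_i$ be the position, from the left, of the strand containing $i$ among those that cover $i$.

**Proposition 2.4.** *This coding is a bijection from the schemes onto the histories of order $n$. It preserves the low elements, and the descent set of the history of $S$ is $\mathrm{IDES}\,R'(S)$.*

*Proof.* Given a history, build a list of strands by processing $i=1,\dots,n$.

- If $i$ is not an opening, add it to the $\rho_i$-th open strand, and close that strand if $i$ is a closing.
- If $i$ is an opening, insert a new open strand $\{i\}$ immediately after the $(\rho_i-1)$-th open strand, or at the head of the list if $\rho_i=1$.

Let $Y,Z$ be consecutive strands of the final list. If $\min Z<\min Y$, then $\max Y>\min Z$. Otherwise $Z$ was inserted immediately after $Y$, so $Y$ was open at that time, and again $\max Y>\min Z$. Thus (2.3) holds, and we obtain a scheme with the given history.

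For uniqueness we need only check that the place of each new strand is forced. In a sequence satisfying (2.3), let $\min Z=i$, and let $Y$ be the nearest strand to the left of $Z$ with $\min Y<i$. If there is none, then $\rho_i=1$ and $Z$ must be inserted at the head. Otherwise the right neighbour of $Y$ has minimum at least $i$, so $\max Y>i$. Hence $Y$ is open at time $i$, and it is the $(\rho_i-1)$-th open strand.

In $R'(S)$ the high letters precede the low ones. This settles the descent condition when one of $i,i+1$ is low and the other is high. In the remaining cases, $i+1$ precedes $i$ exactly when its index $t$ in the scheme is smaller. Within a strand this index increases weakly with the letter. So the condition is that the strand of $i+1$ lies strictly to the left of the strand of $i$.

If both letters are high, the strands covering $i+1$ are those covering $i$, less the strand of $i$ when $i$ is a closing. If both are low, they are those covering $i$, together with the strand of $i+1$ when $i+1$ is an opening. The condition is therefore $\rho_{i+1}\le\rho_i$ if $i+1$ is an opening, and $\rho_{i+1}<\rho_i$ otherwise. ∎

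2.5. *Proof of Theorem 1.3.* Define $\Delta$ by the chain
$$\pi\longmapsto S\longmapsto\Psi(S)\longmapsto\text{history}\longmapsto\sigma.$$
By Propositions 2.2–2.4 it is a bijection sending (IDES, lec) to (DES, exc). In either direction it uses fewer than $n^2$ toggles and $O(n)$ operations on lists of length at most $n$.

Define $f(\sigma)$ by
$$(\mathrm{PIX},\mathrm{Desar})\,f(\sigma)=(\mathrm{FIX}\,\sigma,\ \Delta^{-1}(\mathrm{Der}\,\sigma)).$$
This is the localization used in [FH08b, §2.2], applied to $\Delta^{-1}$. It is a bijection, and it sends exc to lec and maf to mag. By (2.1), and (2.2) with $r=1$, it sends DEZ to IDES. Finally, $g=\Phi\circ f^{-1}$ has the stated property by (1.1), since $\mathrm{exc}\,\sigma=\mathrm{exc}\,\mathrm{Der}\,\sigma$. ∎

*Example.* For $\pi=513\mid42\mid768$ we have $S=(13,5;\,2,4;\,6,78)$ and $\Psi(S)=(14,5;\,2,3;\,6,78)$. The strands are $\{1,4,5\}$ and $\{2,3,6,7,8\}$, and the labels are $1,2,2,1,1,1,1,1$. This gives $\sigma=46251837$. Indeed $\mathrm{IDES}\,\pi=\mathrm{DES}\,\sigma=\{2,4,6\}$ and $\mathrm{lec}\,\pi=\mathrm{exc}\,\sigma=4$.

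## 3. The transformation $\Lambda$

3.1. *Sorted words.* Fix $k\ge1$. An *array* with $m$ rows is a filling $T$ of $[m]\times[k]$. It determines a total order $\prec_T$ on its own cells. The columns are taken from left to right, and inside column $j$ we put
$$(a,j)\prec_T(b,j)\iff\begin{cases}T(a,j+1)<T(b,j+1)&\text{if }j<k,\\ a<b&\text{if }j=k.\end{cases}$$
Reading orders of this kind, and the standardization used in §3.2, were introduced by Loehr and Warrington [LW12] to expand plethysms. Let $\mathrm{col}\,T$ be the word read along $\prec_T$, and let $\mathrm{row}\,T$ be the concatenation of the rows from top to bottom. We need to convert one reading into the other in a way that is compatible with deleting the top row.

Put $\Lambda(T)=T$ if $m\le1$. For $m\ge2$, call the cells of rows $2,\dots,m$ *lower*, and let $T^-$ be the reduction of the subarray they form. Compute $\Lambda(T)$ in two phases.

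- (a) Replace the lower subarray by $\Lambda(T^-)$, rewritten in an order-preserving way with the original lower entries.
- (b) For $j=k,k-1,\dots,1$, do the following *step $j$*. List, in increasing order, the lower cells that precede $(1,j)$ in the order determined by the current array. Then toggle $(1,j)$ with each cell of this list in turn.

**Proposition 3.1.** *The map $\Lambda$ is a bijection of the arrays with $m$ rows, and:*

1. *corresponding rows of $T$ and $\Lambda(T)$ have the same reduction;*
2. $\Lambda(T)^-=\Lambda(T^-)$ *for $m\ge2$;*
3. $\mathrm{IDES}\,\mathrm{row}\,T=\mathrm{IDES}\,\mathrm{col}\,\Lambda(T)$.

*Proof.* Use induction on $m$. The case $m\le1$ is trivial. Each toggle in (b) involves one cell of the top row and one lower cell. By Lemma 2.1, it preserves the relative order of the top entries and that of the lower entries. This gives 1 and 2. It also shows that the order induced on the lower cells is constant during (b).

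The list of step $j$ depends only on that order and, when $j<k$, on column $j+1$. This column is not touched by steps $j,j-1,\dots,1$. So the list can be computed from the output of step $j$, and the step is undone by performing its toggles backwards. Phase (a) is bijective by induction. Hence $\Lambda$ is a bijection.

After phase (a), read the top row and then the lower cells in their induced order. By induction and (2.1), this word has the same IDES as $\mathrm{row}\,T$. During step $j$, move $(1,j)$ one place to the right in the reading order at each toggle. The cell it crosses is indeed the one it is toggled with. For the list is an initial segment of the lower cells, contained in columns $1,\dots,j$, and the top cells to the right of $(1,j)$ have already moved past all the lower cells of those columns. By Lemma 2.1, IDES never changes.

At the end, the top cells are still in left-to-right order, and the lower cells preceding $(1,j)$ are those of its list. That list is the same when computed from the final array. So the final reading order is $\prec_{\Lambda(T)}$, which proves 3. ∎

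Let $w$ be a word of length $mk$ with distinct letters, and let $T$ be the array with $\mathrm{row}\,T=\mathrm{red}\,w$. We say that $w$ is **$k$-sorted** if the first column of $\Lambda(T)$ increases from top to bottom. For $k=1$ all the lists are empty, so $\Lambda$ is the identity and $1$-sorted means increasing. Part 2 of the proposition gives the remaining property announced in §1.2.

**Corollary 3.2.** *Deleting the first $k$ letters of a nonempty $k$-sorted word leaves a $k$-sorted word.*

*Example.* For $k=2$ and $w=4321$, steps 2 and 1 give
$$\begin{pmatrix}4&3\\2&1\end{pmatrix}\mapsto\begin{pmatrix}4&2\\3&1\end{pmatrix}\mapsto\begin{pmatrix}3&2\\4&1\end{pmatrix},$$
so $4321$ is $2$-sorted.

3.2. *Their generating function.* For a word or matrix $w$ of positive integers, let $x^w$ be the product of the commuting variables $x_i$ over its entries $i$. The *standardization* $\mathrm{st}\,w$ of a word numbers its letters increasingly, equal letters being numbered from left to right. For $J\subset[n-1]$, let $F_{n,J}$ be the sum of $x^y$ over the words $y_1\le\dots\le y_n$ with $y_i<y_{i+1}$ for all $i\in J$. These fundamental quasisymmetric functions are linearly independent [St99, §7.19]. For $\pi\in\mathfrak S_n$ put
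$$Q(\pi)=F_{n,\mathrm{IDES}\,\pi}=\sum_{\mathrm{st}\,w=\pi}x^w.$$
Concatenating words shows that
$$Q(\alpha)\,Q(\beta)=\sum Q(uv),\tag{3.1}$$
where the sum is over the permutations $uv$ with $\mathrm{red}\,u=\alpha$ and $\mathrm{red}\,v=\beta$.

**Proposition 3.3.** *Attach a variable $t_\alpha$ to each $\alpha\in\mathfrak S_k$. Then*
$$\sum t_{\mathrm{red}\,u_1}\cdots t_{\mathrm{red}\,u_m}\,Q(u_1\cdots u_m)=\prod_w\frac1{1-t_{\mathrm{st}\,w}\,x^w}.$$
*The sum is over all $m\ge0$ and all $k$-sorted permutations $u_1\cdots u_m$ with factors $u_a$ of length $k$. The product is over all words $w$ of $k$ positive integers.*

*Proof.* By Proposition 3.1, the left side is the sum of $Q(\mathrm{col}\,T)$ over the arrays $T$ with increasing first column, each weighted by the variables attached to its reduced rows.

Call an $m\times k$ matrix $M$ of positive integers *compatible* with $T$ if the word read from $M$ along $\prec_T$ has standardization $\mathrm{col}\,T$. Then $Q(\mathrm{col}\,T)$ is the sum of $x^M$ over the matrices compatible with $T$. For $1\le j\le k+1$ put
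$$\kappa_j(a)=(M(a,j),\dots,M(a,k),a),$$
so that $\kappa_{k+1}(a)=(a)$. Compare these sequences lexicographically. If $M$ is compatible with $T$, descending induction on $j\le k$ gives
$$(a,j)\prec_T(b,j)\iff\kappa_{j+1}(a)<\kappa_{j+1}(b),\tag{3.2}$$
$$T(a,j)<T(b,j)\iff\kappa_j(a)<\kappa_j(b).\tag{3.3}$$
Indeed, (3.2) holds for $j=k$. Compatibility turns (3.2) into (3.3), and (3.3) for $j$ is (3.2) for $j-1$.

So $M$ determines $\prec_T$, and hence $T$. Conversely, given $M$, order the cells column by column using the right side of (3.2), and standardize $M$ along this order. The resulting array $T$ satisfies (3.3), so the order used is $\prec_T$. Every matrix is therefore compatible with exactly one array.

Since $\prec_T$ reads each row from left to right, each row of $T$ reduces to the standardization of the same row of $M$. By (3.3) with $j=1$, the first column of $T$ increases if and only if the rows of $M$ increase weakly in lexicographic order. Such matrices correspond to the multisets of words of length $k$, which the right side enumerates. ∎

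## 4. The equidistributions

4.1. *Uniqueness of the factorization.* The procedure of §1.2 is modelled on Lazard elimination in a free monoid; see [Lo83, Chapter 5], and [LT06] for elimination according to a weight. Here it is carried out on reductions rather than on words.

Define sets of permutations $X_k$, $A_k$, $P_k$ recursively, starting from $X_1=\mathfrak S_1$:

- $A_k=X_k\cap\mathfrak S_k$;
- $P_k$ consists of the $k$-sorted permutations $u_1\cdots u_m$ ($m\ge0$) with all $\mathrm{red}\,u_a\in A_k$;
- $X_{k+1}$ consists of the permutations $uv$ with $\mathrm{red}\,u\in X_k$ and $\mathrm{red}\,v\in P_k$, such that either $u$ has length greater than $k$, or $u$ has length $k$ and $uv$ is not $k$-sorted.

**Proposition 4.1.** *For each $r\ge0$, every permutation has exactly one factorization $p_1\cdots p_r\,v_1\cdots v_t$ with $\mathrm{red}\,p_k\in P_k$ and $\mathrm{red}\,v_i\in X_{r+1}$. It is the one produced by the first $r$ stages of §1.2.*

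*Proof.* The case $r=0$ is trivial. Assume the result for $r-1$. By the definitions, stage $r$ produces a factorization of the required form.

Now take any such factorization. Split $p_r$ into factors of length $r$. Write each $v_i$ as $uv$, as in the definition of $X_{r+1}$, and split $v$ into factors of length $r$. All the factors obtained reduce to elements of $X_r$. By induction they are the pieces present when stage $r$ begins, and $p_1,\dots,p_{r-1}$ are the words given by the earlier stages.

As a product of these pieces, $v_t$ is not good, while all its proper right factors made of whole pieces are good by Corollary 3.2. So stage $r$ first detaches $v_t$, and likewise then detaches $v_{t-1},\dots,v_1$. By the same corollary, every right factor of $p_r$ made of whole pieces is good, so the stage stops there. ∎

Taking $r$ at least the length of the permutation gives the following.

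**Corollary 4.2.** *Every permutation is uniquely a product $p_1p_2\cdots$ with $\mathrm{red}\,p_k\in P_k$, and this product is its complete pixed factorization.*

In particular, $P_k$ is the set of permutations whose pixed cycles all have length $k$, and there is no constraint between different factors $p_k$.

4.2. *The case $r=0$.* Take variables $z_{k,e}$. For a multiset $\theta$ of pairs $(k,e)$, write $z^\theta$ for the product of the corresponding variables. Apply Proposition 3.3 with $t_\alpha=z_{k,\mathrm{lec}\,\alpha}$ for $\alpha\in A_k$ and $t_\alpha=0$ otherwise, and multiply over $k$. By (3.1) and Corollary 4.2,
$$\sum_{n\ge0}\sum_{\pi\in\mathfrak S_n}z^{\mathrm{ptype}\,\pi}F_{n,\mathrm{IDES}\,\pi}=\prod_{\mu,e}(1-z_{\deg\mu,e}\,\mu)^{-a(\mu,e)}.\tag{4.1}$$
Here $\mu$ runs over the nonconstant monomials in the $x_i$. The exponent $a(\mu,e)$ is the number of words $w$ with $x^w=\mu$, $\mathrm{st}\,w\in A_{\deg\mu}$ and $\mathrm{lec}\,\mathrm{st}\,w=e$.

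For the cycles we use the bijection of Gessel and Reutenauer [GR93, §3], in the following form. Consider the pairs $(\sigma,y)$, where $\sigma\in\mathfrak S_n$ and $y_1\le\dots\le y_n$ are positive integers with $y_i<y_{i+1}$ for $i\in\mathrm{DES}\,\sigma$. Replacing each $i$ by $y_i$ in the cycles of $\sigma$ maps these pairs bijectively onto the multisets of primitive necklaces of total length $n$.

The number of excedances of a cycle depends only on its necklace. To see this, let $W_i$ be the infinite word $y_i\,y_{\sigma(i)}\,y_{\sigma^2(i)}\cdots$. If $i<j$ and $y_i=y_j$, then $\sigma(i)<\sigma(j)$. By iteration, $i<j$ implies $W_i\le W_j$ lexicographically. By primitivity, $W_i\ne W_{\sigma(i)}$ unless $\sigma(i)=i$. Hence $i$ is an excedance if and only if $W_i<W_{\sigma(i)}$. Therefore
$$\sum_{n\ge0}\sum_{\sigma\in\mathfrak S_n}z^{\mathrm{ctype}\,\sigma}F_{n,\mathrm{DES}\,\sigma}=\prod_{\mu,e}(1-z_{\deg\mu,e}\,\mu)^{-b(\mu,e)},\tag{4.2}$$
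where $b(\mu,e)$ counts the primitive necklaces of weight $\mu$ with $e$ excedances.

Each pixed cycle of length at least 2 is a product of hooks of $\pi$. So $\mathrm{lec}\,\pi$ is the sum of the values of lec on the pixed cycles. Put $z_{k,e}=s^e$. The left sides of (4.1) and (4.2) become the generating functions for (lec, IDES) and (exc, DES), which are equal by Theorem 1.3. Thus
$$\prod_{\mu,e}(1-s^e\mu)^{a(\mu,e)-b(\mu,e)}=1.$$
If some exponent were nonzero, choose it with $\deg\mu$ minimal. The coefficient of $s^e\mu$ in the product would then be $b(\mu,e)-a(\mu,e)\ne0$, a contradiction. So $a=b$, and the series (4.1) and (4.2) are equal before specialization. Comparing the coefficients of the $F_{n,J}$ gives the next result.

**Proposition 4.3.** *The pairs $(\mathrm{DES},\mathrm{ctype})$ and $(\mathrm{IDES},\mathrm{ptype})$ are equidistributed on $\mathfrak S_n$.*

*Example.* The nine desarrangements and nine derangements of order 4 can be matched as follows.

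| $\pi$ | $\mathrm{IDES}\,\pi=\mathrm{DES}\,\sigma$ | $\mathrm{ptype}\,\pi=\mathrm{ctype}\,\sigma$ | $\sigma$ |
|---|---|---|---|
| 2134 | 1 | (4,1) | 4123 |
| 3124 | 2 | (4,2) | 2413 |
| 3241 | 1, 2 | (4,2) | 4312 |
| 4231 | 1, 3 | (4,2) | 3142 |
| 4132 | 2, 3 | (4,2) | 3421 |
| 4123 | 3 | (4,3) | 2341 |
| 3142 | 2 | (2,1), (2,1) | 3412 |
| 2143 | 1, 3 | (2,1), (2,1) | 2143 |
| 4321 | 1, 2, 3 | (2,1), (2,1) | 4321 |

4.3. *Proof of Theorem 1.2.* Fix a sequence $C=(C_1,\dots,C_{r+1})$ of disjoint sets with union $[n]$. For $k\le r$, call a type *$k$-admissible* if all its lengths equal $k$. Call it *$(r+1)$-admissible* if all its lengths exceed $r$.

Let $\sigma$ satisfy $\mathrm{FIX}_k\,\sigma=C_k$ for $k\le r$. Restricting $\sigma$ to each $C_k$ and reducing gives a sequence $(\sigma_1,\dots,\sigma_{r+1})$. This is a bijection onto the sequences with $\sigma_k\in\mathfrak S_{\#C_k}$ and $\mathrm{ctype}\,\sigma_k$ $k$-admissible. Moreover, $\mathrm{ctype}\,\sigma$ is the multiset union of the $\mathrm{ctype}\,\sigma_k$.

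Let $\pi$ satisfy $\mathrm{PIX}_k\,\pi=C_k$ for $k\le r$. Put $\pi_k=\mathrm{red}\,p_k$ for $k\le r$, and $\pi_{r+1}=\mathrm{red}(p_{r+1}p_{r+2}\cdots)$. By Corollary 4.2, this is a bijection onto the sequences with $\pi_k\in\mathfrak S_{\#C_k}$ and $\mathrm{ptype}\,\pi_k$ $k$-admissible. Moreover, $\mathrm{ptype}\,\pi$ is the multiset union of the $\mathrm{ptype}\,\pi_k$.

By Proposition 4.3, the two sets of sequences can be matched so that
$$(\mathrm{DES},\mathrm{ctype})\,\sigma_k=(\mathrm{IDES},\mathrm{ptype})\,\pi_k\qquad(1\le k\le r+1).$$
For matched permutations we have $\mathrm{ctype}\,\sigma=\mathrm{ptype}\,\pi$. By (2.1) and (2.2) we also have $\mathrm{DEZ}_r\,\sigma=\mathrm{IDES}\,\pi$. ∎

4.4. *The remaining statistics.* For $r=1$ we have $\sigma_2=\mathrm{Der}\,\sigma$ and $\pi_2=\mathrm{Desar}\,\pi$, so the matching above also sends maf to mag. By [FH08b, Theorem 1.3], the triples (fix, maf, Der) and (fix, maz, Der) are equidistributed, and ctype is determined by fix and Der. Combining these facts with the cases $r=0,1$ of Theorem 1.2 gives the following.

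**Corollary 4.4.** *In Theorem 1.1, discard the two pairs containing inv. Adjoin ctype to each pair containing fix or FIX, and ptype to each pair containing pix or PIX. The triples on each line are then equidistributed.*

No other definition of ptype would allow the discarded pairs to be kept as well.

**Proposition 4.5.** *There is no statistic $\theta$ on $\mathfrak S_4$ for which both $(\mathrm{pix},\mathrm{imaj},\theta)$ and $(\mathrm{pix},\mathrm{inv},\theta)$ are equidistributed with $(\mathrm{fix},\mathrm{maj},\mathrm{ctype})$.*

*Proof.* The three permutations with two 2-cycles have major indices $2,4,6$. So $\theta$ would assign their type to three desarrangements, all with even imaj, and one of them with four inversions. The only desarrangements of order 4 with four inversions are $3241$ and $4132$, whose values of imaj are $3$ and $5$. ∎
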